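\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xo}{\boldsymbol{x_0}}
\newcommand{\one}{\boldsymbol{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Orthant walks with a finite group]{Orthant walks with a finite group:\\ the classification in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted model of small step walks in the $d$-dimensional orthant comes with a group $G$ generated by $d$ birational involutions. We determine all the models for which $G$ is finite, for every $d$ and arbitrary positive weights. They are assembled from three families: walks on the minuscule weights of a root system, models indexed by rooted trees, and a single planar model. The group is finite if and only if the steps do not lie in a half-space and each product of two generators has order at most five. The reflection groups that occur are exactly the products of groups of types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ and $I_2(5)$. As an application, we show that the positive part can be extracted term by term from the orbit sum precisely when the cone attached to the model is a Weyl chamber. The generating function is then D-finite.
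\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Orthant walks and their group}
Fix a set of steps $\cS\subset\{-1,0,1\}^d$, each step $s$ carrying a weight $w(s)>0$. Let $e(P,Q;n)$ be the total weight of the walks with $n$ steps that go from $P$ to $Q$ without leaving $\N_0^d$. The model is encoded by its inventory
\begin{equation}\label{eq:chi}
\chi=\sum_{s\in\cS}w(s)\,x_1^{s_1}\cdots x_d^{s_d}=x_iA_i+B_i+\frac{C_i}{x_i},
\end{equation}
where $A_i,B_i,C_i$ do not involve $x_i$. Put $R_i=C_i/A_i$, and let $\varphi_i$ be the involution that replaces $x_i$ by $R_i/x_i$ and keeps the other variables. It exchanges $x_iA_i$ and $C_i/x_i$, so it preserves $\chi$. The group of the model is
\[
G=\langle\varphi_1,\ldots,\varphi_d\rangle .
\]
It comes from the theory of random walks in the quadrant \cite{FIM}, and was brought into enumeration by Bousquet-M\'elou and Mishna \cite{BMM}. When $G$ is finite, one can take an alternating sum over $G$ of the functional equation of the model, and this is a major source of exact formulas. One would thus like to know which models have a finite group, and which groups arise.

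\subsection*{Reflection groups and earlier classifications}
For equal weights, these questions were settled model by model in dimension two \cite{BMM} and by computer in dimension three \cite{BBKM,BKY,DHW,KW}. Part of dimension four is explored in \cite{BHK}. Kauers and Yatchak \cite{KY} found weighted planar models with groups of order $4$, $6$, $8$ and $10$.

Gohier, Humbert and Raschel \cite{GHR} proposed an approach that works in every dimension. They attach to the model a simplicial cone $T$, and construct a surjective morphism from $G$ to the group $H$ generated by the reflections in the walls of $T$. The finiteness of $H$ is therefore necessary for that of $G$, but it is not sufficient.

The closest work to ours is that of Elvey Price, Humbert and Raschel \cite{EHR}. They prove that the morphism $G\to H$ is an isomorphism when $G$ is finite, and they complete the planar classification. A detailed proof of the latter was given by Dragovi\'c and Radnovi\'c \cite{DR}. For $d\geq3$, the paper \cite{EHR} treats the case where $T$ is a Weyl chamber. The defining relations of $H$ then involve two generators at a time, and the problem reduces to planar slices of the model. This is carried out for $d=3$, and it is pointed out, without a general statement, that the method extends to higher dimensions.

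When $T$ is not a Weyl chamber, the relations between pairs of generators need not define a finite group. This happens already for the three-dimensional Kreweras model \cite{BKY}. To our knowledge, the weighted models with a finite group had not been classified in any dimension $d\geq3$.

\subsection*{Main results}
In Part~\ref{part:1} we give this classification for all $d$, with no assumption on $T$ or on the positive weights.
\begin{itemize}
\item The models with a finite group are exactly those assembled, one block of variables after another, from three explicit families (Theorem~\ref{thm:main} and Section~\ref{sec:construct}).
\item The group $G$ is finite if and only if $\cS$ lies in no half-space and each $\varphi_i\varphi_j$ has finite order. This order is then at most five (Theorem~\ref{thm:main}).
\item The groups that occur are the products of reflection groups of types $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ and $I_2(5)$. The types $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(m)$, $m\geq6$, never appear as irreducible components (Corollary~\ref{cor:groups}).
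\end{itemize}
We borrow from \cite{EHR} the use of planar slices, and we rely on the planar classification. The new point is that the slices can fit together in very few ways, and that each of them yields a finite group, whether or not the generators form a Coxeter system.

Part~\ref{part:2} is about enumeration. The authors of \cite{EHR} expect that the orbit sum method applies directly precisely when $G$ is finite and $T$ is a Weyl chamber. Theorem~\ref{thm:weyl} proves a precise form of this statement. It shows that all these models have a D-finite generating function.

\part{The models with a finite group}\label{part:1}

Section~\ref{sec:prelim} fixes the notation and states the results that we quote. The classification is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Consequences and examples are collected in Section~\ref{sec:app}.

\section{Notation and known results}\label{sec:prelim}

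\subsection{Conventions on the model}
Our only standing assumption is that all $A_i$ and $C_i$ are non-zero, which is needed to define $G$. The $\varphi_i$ are then diffeomorphisms of $(0,\infty)^d$. Inverting a variable, or rescaling it by a positive constant, replaces $G$ by a conjugate group. We identify an index with its variable, and write for instance $R_x$ and $\varphi_x$.

For $I\subset\{1,\ldots,d\}$, let $G_I=\langle\varphi_i:i\in I\rangle$, and let $\cS_I$ be the projection of $\cS$ on $\Z^I$. We write
\[
\chi=\sum_{s\in\cS_I}w_s\,x_I^s,
\]
where the $w_s$ are non-zero Laurent polynomials in the other variables. The following condition will play a role.
\begin{enumerate}[label={\rm(H0)}]
\item\label{H0} For every $\xi\in\R^d\setminus\{0\}$, some $s\in\cS$ satisfies $\langle s,\xi\rangle>0$.
\end{enumerate}
It says that $\cS$ lies in no half-space, and it follows from the irreducibility assumption of \cite{GHR}.

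\subsection{The reflection group}
Under \ref{H0}, $\chi$ has a unique critical point $\xo$ in $(0,\infty)^d$, and its Hessian there is positive definite. Let $\Delta=(\Delta_{ij})$ be this Hessian, rescaled so as to have unit diagonal. The cone $T=\Delta^{-1/2}\R_+^d$ has dihedral angles $\theta_{ij}=\arccos(-\Delta_{ij})$. Let $H$ be the group generated by the reflections in its walls.

\begin{thm}[\cite{GHR,EHR}]\label{thm:jac}
Assume \ref{H0}. The group $G$ fixes $\xo$, and $\Jac_{\xo}\varphi_i$ is the reflection along the $i$-th coordinate axis that is orthogonal for the Hessian. An isometry conjugates these reflections to the generators of $H$. If $G$ is finite, the resulting morphism $G\to H$ is an isomorphism.
\end{thm}

\subsection{The planar classification}
Set
\[
L(x,y)=x+y+\frac2x+\frac2y+\frac xy+\frac yx+\frac1{xy}.
\]

\begin{thm}[\cite{KY,EHR,DR}]\label{thm:planar}
Let $d=2$, assume \ref{H0}, and suppose that $G$ is finite and not abelian. Up to exchanging and inverting the variables $x,y$, one of the following holds:
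\begin{itemize}
\item[\rm(m)] $R_x=cy$, and $R_y=c'x$ or $R_y=c'x^2$;
\item[\rm(t)] $\chi=a\,\dfrac{(x+q)^2}{x}\,y+b\,\dfrac{x+q}{y}+\lambda x+\mu$;
\item[\rm(p)] $\chi=\kappa\,L(x/p,y/q)+\mu$.
\end{itemize}
Here $a,b,c,c',p,q,\kappa>0$ and $\lambda,\mu\geq0$.
\end{thm}

In the notation of \cite{DR}, the families (I) and (III) of order six and the family of order eight satisfy (m). The family (II) of order six is (t), and the family of order ten is (p). No larger finite order is possible.

\section{The classification theorem}\label{sec:main}

\subsection{Three families of models}
The facts that we need on root systems are recalled in Appendix~\ref{sec:appendix}.

\begin{defn}\label{def:types}
Let $I$ be a set of $n$ indices. We say that $\chi$ is of \emph{minuscule}, \emph{tree} or \emph{pentagonal type on $I$} if it has the corresponding form below, after inverting and rescaling variables of $I$.

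\smallskip\noindent\emph{Minuscule type.}
Let $\Phi$ be an irreducible root system of rank $n$. Let $(\alpha_i)_{i\in I}$ be roots, not necessarily simple, whose reflections $\sigma_i$ generate the Weyl group $W$. Identify each weight $s$ with the integer vector of coordinates $s_i=\langle s,\alpha_i^\vee\rangle$. We require that $\cS_I\setminus\{0\}$ be a non-empty union of $W$-orbits of minuscule weights, and that there be rational functions $c_i$ of the variables outside $I$ such that
\begin{equation}\label{eq:min}
w_{s-\alpha_i}=c_i\,w_s\qquad\text{for all $i\in I$ and all $s\in\cS_I$ with $s_i=1$.}
\end{equation}

\noindent\emph{Tree type} ($n\geq2$).
Single out a variable $x$ of $I$. Use the $n-1$ other variables to label the edges of a tree with root $\rho$, oriented away from $\rho$. For each vertex $v$, let $m_v$ be the product of the variables of the edges leaving $v$, divided by the variable of the edge entering $v$ if there is one. We require that
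\begin{equation}\label{eq:tree}
\chi=a_\rho\frac{(1+x)^2}{x}\,m_\rho+(1+x)\sum_{v\neq\rho}a_v\,m_v+\lambda x+\mu .
\end{equation}

\noindent\emph{Pentagonal type} ($I=\{x,y\}$).
We require that $\chi=\kappa L(x,y)+\mu$.

\smallskip
Here $a_v,\kappa,\lambda,\mu$ are Laurent polynomials with non-negative coefficients in the variables outside $I$, and $a_v,\kappa\neq0$.
\end{defn}

Every model is of minuscule type on a singleton, with $\Phi=A_1$. When $I$ contains all the indices, \eqref{eq:min} says that the weights become $W$-invariant after a rescaling of the variables. If the $\alpha_i$ are moreover simple roots, we recover the reflectable walks in Weyl chambers of \cite{Bi,GZ,GM}. The tree model with $n=2$ and the pentagonal model appear in \cite{KY}.

\subsection{Main result}

\begin{thm}\label{thm:main}
For any weighted small step model in any dimension, the following are equivalent.
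\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i} The group $G$ is finite.
\item\label{ii} Condition \ref{H0} holds, and $\varphi_i\varphi_j$ has finite order for all $i,j$.
\item\label{iii} The indices can be partitioned into blocks $I_1,\ldots,I_r$ so that, for each $k$:
\begin{itemize}
\item $\chi$ is of minuscule, tree or pentagonal type on $I_k$;
\item the $R_i$ with $i\in I_k$ depend only on the variables of $I_1\cup\cdots\cup I_k$.
\end{itemize}
\end{enumerate}
In that case $G=G_{I_1}\times\cdots\times G_{I_r}$. According to the type of $I_k$, the factor $G_{I_k}$ is the Weyl group $W$, the symmetric group $\mathfrak S_{|I_k|+1}$, or the dihedral group of order ten. Each $\varphi_i\varphi_j$ has order at most five.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminary results}
The three lemmas of this subsection hold for every model. The first one shows that \ref{i} implies \ref{ii}.

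\begin{lem}\label{lem:H0}
If $G$ is finite, then \ref{H0} holds.
\end{lem}

\begin{proof}
Since $G$ is finite, some orbit in $(0,\infty)^d$ avoids all the hypersurfaces $x_i^2=R_i$. Given $\xi\neq0$, choose signs $\varepsilon_i$ with $\varepsilon_i\xi_i\geq0$, and a point $x$ of this orbit that maximises $\sum_i\varepsilon_ix_i$. Comparing $x$ with $\varphi_i(x)$, we get $\varepsilon_i(x_i-R_i/x_i)>0$ for each $i$. At this point,
\[
\sum_{s\in\cS}w(s)x^s\langle s,\xi\rangle=\sum_i\xi_i\,x_i\partial_i\chi=\sum_i\xi_iA_i\Bigl(x_i-\frac{R_i}{x_i}\Bigr)>0 .
\]
Hence $\langle s,\xi\rangle>0$ for some step $s$.
\end{proof}

Write $i\to j$ if $R_i$ depends on $x_j$, and $i\sim j$ if both $i\to j$ and $j\to i$. The relation $\sim$ defines a graph on the indices, which we call the \emph{diagram} of the model.

\begin{lem}\label{lem:dep}
Let $F$ be a rational function, and let $i\neq j$.
\begin{enumerate}[label={\rm(\alph*)}]
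\item\label{dep:a} If $j\not\to i$, then $A_i$, $C_i$ and $R_i$ are invariant under $\varphi_j$.
\item\label{dep:b} If $F$ is invariant under $\varphi_j$ and depends on $x_j$, and if $j\to i$, then $F$ depends on $x_i$.
\item\label{dep:c} Let $J$ be a connected set of indices. If $F$ is invariant under $G_J$, then it depends on all the variables of $J$ or on none of them.
\item\label{dep:d} The involutions $\varphi_i$ and $\varphi_j$ commute if and only if $i\not\sim j$. In that case $R_i$ is invariant under $\varphi_j$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{dep:a}, compare the coefficients of $x_i^{\pm1}$ in the identity $\chi\circ\varphi_j=\chi$.

For \ref{dep:b}, suppose that $\partial_iF=0$. Differentiating $F\circ\varphi_j=F$ with respect to $x_i$ gives $(\partial_jF\circ\varphi_j)\,\partial_iR_j=0$, a contradiction. Item \ref{dep:c} follows by applying \ref{dep:b} along the edges of $J$.

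Comparing coordinates, we see that $\varphi_i$ and $\varphi_j$ commute if and only if $R_i\circ\varphi_j=R_i$ and $R_j\circ\varphi_i=R_j$. If $j\not\to i$, the first identity follows from \ref{dep:a} and the second is trivial. The case $i\not\to j$ is symmetric. If $i\sim j$, the first identity contradicts \ref{dep:b} with $F=R_i$, because $R_i$ does not depend on $x_i$.
\end{proof}

\begin{lem}\label{lem:order}
The connected components of the diagram can be numbered $I_1,\ldots,I_r$ so that the $R_i$ with $i\in I_k$ depend only on the variables of $I_1\cup\cdots\cup I_k$.
\end{lem}

\begin{proof}
For distinct components $I$ and $I'$, write $I\succ I'$ if $i\to j$ for some $i\in I$ and $j\in I'$. By Lemma~\ref{lem:dep}\,\ref{dep:d} and \ref{dep:c}, this function $R_i$ is invariant under $G_{I'}$ and depends on every variable of $I'$.

Suppose that $I'\succ I$ as well. Then some $R_j$ with $j\in I'$ depends on every variable of $I$, so $i\sim j$, which is absurd. Suppose next that $I'\succ I''$, say $j\to h$ with $j\in I'$ and $h\in I''$. Then $I''\neq I$, and $i\to h$ by Lemma~\ref{lem:dep}\,\ref{dep:b}, so $I\succ I''$. Thus $\succ$ is a strict partial order, and we take a linear extension of it.
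\end{proof}

\subsection{The three families have finite groups}\label{sec:suff}
We prove that \ref{iii} implies \ref{i}, together with the last assertions of the theorem. Let $I$ be a block, and let $K$ be the field of rational functions of the variables outside $I$.

\smallskip\noindent\emph{Minuscule type.}
By \eqref{eq:min} we have $R_i=c_i\,x_i^2\,x_I^{-\alpha_i}$, so $x_I^s\circ\varphi_i=c_i^{s_i}x_I^{\sigma_is}$ for all $s\in\Z^I$. Therefore each $g\in G_I$ acts by
\begin{equation}\label{eq:monomial}
x_I^s\circ g=c_g(s)\,x_I^{\sigma_gs},
\end{equation}
where $\sigma_g\in W$, and $c_g:\Z^I\to K^*$ is a character whose values are positive functions. The map $g\mapsto\sigma_g^{-1}$ is a morphism onto $W$. If $\sigma_g=\Id$, the invariance of $\chi$ gives $c_g=1$ on $\cS_I$. This set spans $\R^I$, so $c_g=1$ by positivity. Hence $G_I\simeq W$.

\smallskip\noindent\emph{Tree type.}
Introduce the $n+1$ distinct functions
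\begin{equation}\label{eq:Y}
Y_\rho=a_\rho\frac{1+x}{x}\,m_\rho,\qquad Y_v=a_vm_v\quad(v\neq\rho),\qquad Y_0=x\Bigl(\lambda+\sum_vY_v\Bigr),
\end{equation}
where $v$ runs over the vertices of the tree. They generate $K(x_I)$ over $K$. Indeed, they determine $x$ and then each $m_v$, and the product of the $m_v$ over the vertices beyond an edge $e$ is $1/x_e$.

If $e$ goes from $v$ to $v'$, then $x_eA_e=(1+x)Y_v$ and $C_e/x_e=(1+x)Y_{v'}$. So $\varphi_e$ exchanges $Y_v$ and $Y_{v'}$ and fixes the other functions \eqref{eq:Y}. Furthermore $C_x=a_\rho m_\rho$ and $A_x=\lambda+\sum_va_vm_v$, whence
\[
Y_\rho=C_x+\frac{C_x}{x},\qquad Y_0=C_x+xA_x .
\]
So $\varphi_x$ exchanges $Y_0$ and $Y_\rho$ and fixes the others. These $n$ transpositions form a tree on $n+1$ letters, and thus $G_I\simeq\mathfrak S_{n+1}$.

\smallskip\noindent\emph{Pentagonal type.}
Here $R_x=1+y$ and $R_y=1+x$. The product of the two generators shifts by two places the Lyness cycle
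\[
x,\quad y,\quad\frac{1+y}{x},\quad\frac{1+x+y}{xy},\quad\frac{1+x}{y},
\]
so it has order five.

\smallskip
By the second condition in \ref{iii} and Lemma~\ref{lem:dep}\,\ref{dep:d}, the groups $G_{I_k}$ commute with each other. Each of them changes only the variables of its own block. Hence if $g=g_1\cdots g_r$ with $g_k\in G_{I_k}$, then
\begin{equation}\label{eq:product}
x_i\circ g=x_i\circ g_k\qquad(i\in I_k).
\end{equation}
So $g=\Id$ forces every $g_k=\Id$, and $G$ is the direct product of the finite groups $G_{I_k}$. Finally, the root system $G_2$ has no minuscule weight, and in every other irreducible Weyl group a product of two reflections has order at most four. This gives the bound on the order of $\varphi_i\varphi_j$.

\subsection{The edges of the diagram}
In the rest of Section~\ref{sec:proof} we assume \ref{ii}. By Lemma~\ref{lem:order}, it remains to show that $\chi$ is of one of the three types on each connected component of the diagram. Let $\delta_{ij}$ be the degree of $R_i$ as a rational function of $x_j$.

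\begin{lem}\label{lem:slices}
Up to exchanging and inverting its two variables, each edge $\{x,y\}$ satisfies one of the identities {\rm(m)}, {\rm(t)}, {\rm(p)}, with parameters that are rational functions of the other variables. Moreover $\delta_{ij}\delta_{ji}\leq2$ for all $i\neq j$.
\end{lem}

\begin{proof}
Giving positive values to the other variables produces a planar model that satisfies \ref{H0} and has a finite group. For values outside a proper algebraic subset, this group is not abelian, by Lemma~\ref{lem:dep}\,\ref{dep:d}. Theorem~\ref{thm:planar} leaves finitely many cases, so one of them occurs on a Zariski dense set of values. In each case the parameters are rational functions of the planar weights. The corresponding identity therefore holds identically.

In case (t) we have
\begin{equation}\label{eq:Rt}
\frac{q^2}{R_x}=1+\frac{\lambda}{ay}+\frac{b}{ay^2},\qquad R_y=\frac ba\cdot\frac{x}{x+q},
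\end{equation}
and in case (p) we have $R_x=p^2(1+y/q)$ and $R_y=q^2(1+x/p)$. So $\delta_{ij}\delta_{ji}\leq2$ on every edge, and this product vanishes when $i\not\sim j$.
\end{proof}

These formulas show that the three \emph{kinds} of edges (m), (t), (p) exclude each other. On an edge of kind (t) we have $\delta_{xy}=2$ and $\delta_{yx}=1$, and we call $x$ the \emph{apex} of the edge.

The next lemma is the source of rigidity in higher dimension.

\begin{lem}\label{lem:rigid}
Suppose that $A_y=a(x+q)^2/x$, where $a$ and $q$ are non-zero and independent of $x$ and $y$. Then $q$ is a constant.
\end{lem}

\begin{proof}
Suppose that $q$ depends on a variable $z$, and let $K$ be the field of rational functions of the variables other than $x,y,z$. Write $q=q_0/q_1$ with $q_0,q_1\in K[z]$ coprime, and put $U=q_1x+q_0$. By Gauss's lemma, $U^2$ divides $xzA_y$ in $K[x,z]$. The latter polynomial has degree at most two in each variable. Hence $U$ has degree one in each variable, and $xzA_y=cU^2$ with $c\in K^*$.

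Since $q$ depends on $z$, the $2\times2$ matrix of coefficients of $U$ is invertible. Consequently $U=q_1'z+q_0'$, where $q'=q_0'/q_1'$ is a rational function of degree one in $x$.

As $y\to\infty$ we have $\chi/y\to cU^2/(xz)$, so that
\[
R_x\to q^2,\qquad R_z\to q'^2 .
\]
These limits have degree two in $z$ and in $x$ respectively. The degree cannot increase under specialisation, so $\delta_{xz}=\delta_{zx}=2$. This contradicts Lemma~\ref{lem:slices}.
\end{proof}

\begin{cor}\label{cor:pent}
On an edge of kind {\rm(t)}, the parameter $q$ is constant. An edge of kind {\rm(p)} is a whole connected component, on which $\chi$ is of pentagonal type.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{lem:rigid}. In case (p), the coefficient of $1/y$ is $\kappa q(x+p)^2/(px)$. Applying the lemma after inverting $y$, we find that $p$ is constant. So is $q$, by symmetry. Then $R_x$ and $R_y$ depend on no third variable, so $x$ and $y$ have no other neighbour.
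\end{proof}

\subsection{Components with monomial edges}

\begin{prop}\label{prop:min}
Let $J$ be a connected set of indices such that every edge inside $J$ is of kind {\rm(m)}. Then $\chi$ is of minuscule type on $J$, and no inversion or rescaling is needed.
\end{prop}

\begin{proof}
Fix $i\in J$. For each neighbour $j\in J$ of $i$, there is an integer $n_{ij}\neq0$ such that $R_i/x_j^{n_{ij}}$ does not depend on $x_j$. Put $n_{ij}=0$ for the other $j\in J$, and set $c_i=R_i/\prod_{j\in J}x_j^{n_{ij}}$.

The function $c_i$ is invariant under $\varphi_j$ for each $j\in J$. Indeed, if $j=i$ or $j\sim i$, it does not depend on $x_j$, and otherwise Lemma~\ref{lem:dep}\,\ref{dep:d} applies. As $c_i$ does not depend on $x_i$, Lemma~\ref{lem:dep}\,\ref{dep:c} shows that it depends on no variable of $J$.

Let $(e_j)$ be the canonical basis of $\Z^J$, and set
\[
\alpha_i=2e_i-\sum_{j\in J}n_{ij}e_j,\qquad\sigma_i(s)=s-s_i\alpha_i .
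\]
Then $\sigma_i$ is an involution of $\Z^J$. The identity $C_i=R_iA_i$ says that $\sigma_i$ preserves $\cS_J$ and that \eqref{eq:min} holds. By \ref{H0} the finite set $\cS_J$ spans $\R^J$, so the group $W=\langle\sigma_i:i\in J\rangle$ is finite.

Choose a $W$-invariant scalar product. Then $\sigma_i$ is the orthogonal reflection along $\alpha_i$, and $s_i=\langle s,\alpha_i^\vee\rangle$. In particular the $\alpha_i$ form a basis of $\R^J$. The set $\Phi=\bigcup_iW\alpha_i$ is finite, lies in $\Z^J$, and is stable under its own reflections. Each of its coroots is $W$-conjugate to a coordinate, so it maps $\Z^J$ onto $\Z$. Hence $\Phi$ is a reduced crystallographic root system with Weyl group $W$. It is irreducible because $\langle\alpha_i,\alpha_j^\vee\rangle=-n_{ij}\neq0$ along the edges of $J$.

Finally, the steps are small and $\cS_J$ is $W$-stable. So every coroot takes its values in $\{-1,0,1\}$ on $\cS_J$. This means that the non-zero elements of $\cS_J$ are minuscule.
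\end{proof}

\subsection{Components with an apex}
Together with Corollary~\ref{cor:pent} and Proposition~\ref{prop:min}, the following result completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:tree}
If a connected component $I$ contains an edge of kind {\rm(t)}, then $\chi$ is of tree type on $I$.
\end{prop}

\begin{proof}
Let $\{x,y\}$ be such an edge, with apex $x$. By Corollary~\ref{cor:pent}, $I$ has no edge of kind (p), and after inversions and a rescaling of $x$ the identity (t) holds with $q=1$. Let $N$ be the set of neighbours of $x$, and let $J=I\setminus\{x\}$.

\smallskip\noindent\emph{Step 1: every edge at $x$ has the same form.}
Let $z\in N\setminus\{y\}$. Suppose that $\{x,z\}$ is of kind (m), or of kind (t) with apex $z$. By \eqref{eq:Rt} and Corollary~\ref{cor:pent}, we then have $R_x=c\,h(z)$, where $c$ does not depend on $z$ and $h\in\R(z)$ is not constant. This is impossible, since $R_x\to1$ as $y\to\infty$ by \eqref{eq:Rt}. So $\{x,z\}$ is of kind (t) with apex $x$.

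Invert $z$ if necessary. According to whether or not $x$ must be inverted to reach the form (t) for this edge, either $A_x/z$ or $C_x/z$ is independent of $z$. We have $A_x=ay+\lambda+b/y$ and $C_x=ay$. If $A_x/z$ were independent of $z$, then so would be $C_x/z$ and $R_x$, which is false. Thus $x$ need not be inverted, and $A_z=a'(x+q')^2/x$ with $q'$ constant and $C_x=a'q'^2z$. Comparing the two expressions of the coefficient of $yz$ in $\chi$ gives $q'=1$.

We conclude that for \emph{every} $y\in N$ the identity (t) holds with $q=1$ and with coefficients $a_y,b_y,\lambda_y,\mu_y$. In particular,
\begin{equation}\label{eq:star}
C_x=a_y\,y,\qquad yA_y=\frac{(1+x)^2}{x}\,C_x,\qquad C_y=(1+x)\,b_y\qquad(y\in N).
\end{equation}

\noindent\emph{Step 2: $J$ is connected.}
Let $y,z\in N$ be distinct. By \eqref{eq:star} we have $yA_y=zA_z$, so the steps with $s_y=1$ are exactly those with $s_z=1$. Hence $A_y$ is proportional to $z$, while $C_y$ contains no positive power of $z$. It follows that $y\to z$. By symmetry $y\sim z$. So any two elements of $N$ are adjacent, and $J$ is connected.

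\smallskip\noindent\emph{Step 3: every edge inside $J$ is of kind {\rm(m)}.}
We first show that $x\to k$ for all $k\in J$. This holds for $k\in N$. Suppose that $x\to k$ and $k\sim l$, with $k,l\in J$.
\begin{itemize}
\item If $k\in N$, then by \eqref{eq:Rt} the ratio $b_k/a_k$ depends on $x_l$. It is a coefficient of $1/R_x$, so $x\to l$.
\item If $k\notin N$, then $x\to l$ by Lemma~\ref{lem:dep}\,\ref{dep:d} and \ref{dep:b}.
\end{itemize}
The claim follows by connectedness.

Now suppose that some $x'\in J$ is the apex of an edge. Applying the above to $x'$ gives $x'\to x$, so $x\sim x'$. By Step~1 this edge has both $x$ and $x'$ as its apex, which is absurd. So no edge inside $J$ is of kind (t).

Proposition~\ref{prop:min} thus applies to $J$, and we keep the notation $\alpha_k$, $\sigma_k$, $W$ of its proof.

\smallskip\noindent\emph{Step 4: the steps form a simplex.}
The function $F=C_x/\prod_{y\in N}y$ depends on no variable of $N$, by \eqref{eq:star}. If $k\in J\setminus N$, then $k\not\to x$ by Step~3, so $F$ is invariant under $\varphi_k$ by Lemma~\ref{lem:dep}\,\ref{dep:a}. Hence $F$ is invariant under $G_J$, and by Lemma~\ref{lem:dep}\,\ref{dep:c} it depends on no variable of $J$.

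Put $\rho=\sum_{y\in N}e_y$. By \eqref{eq:star}, for each $y\in N$ the vector $\rho$ is the only element of $\cS_J$ with $s_y=1$, and
\[
w_\rho=F\,\frac{(1+x)^2}{x}.
\]
As $W$ acts irreducibly, each non-zero orbit in $\cS_J$ contains an element with $s_y\neq0$, and therefore one with $s_y=1$. So $O=\cS_J\setminus\{0\}$ is the single orbit $W\rho$.

Let $\xi$ be the linear form such that $\xi(\alpha_k)=1$ for $k\in N$ and $\xi(\alpha_k)=0$ for $k\in J\setminus N$. Consider the function on $O$ that equals $\xi(\rho)-1$ at $\rho$ and $\xi(s)$ at any other point $s$. It is invariant under each $\sigma_k$:
\begin{itemize}
\item if $k\in N$, then $\sigma_k$ exchanges $\rho$ and $\rho-\alpha_k$ and fixes the rest of $O$;
\item if $k\notin N$, then $\sigma_k$ fixes $\rho$ and preserves $\xi$.
\end{itemize}
So this function is constant, and $\rho$ is not in the affine span of $O\setminus\{\rho\}$. Since $W$ is transitive on $O$, the set $O$ is affinely independent. Each $\alpha_k$ is a difference of two elements of $O$, so $|O|=|J|+1$.

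\smallskip\noindent\emph{Step 5: the tree.}
Two distinct elements $s,s'\in O$ with $s_k=s'_k=1$ would give the affine relation $s-\sigma_ks=s'-\sigma_ks'$. So each $\sigma_k$ acts on $O$ as a transposition. These $|J|$ transpositions generate a transitive group on $|J|+1$ points. They are therefore the edges of a tree with vertex set $O$, which we root at $\rho$.

Orient the edge $k$ from its end with $s_k=1$ to its end with $s_k=-1$. The edges at $\rho$ are those of $N$, and they leave $\rho$. After inverting some variables of $J\setminus N$, all edges point away from $\rho$, and then $x_J^v=m_v$ for each $v\in O$.

If $v$ is adjacent to $\rho$, then $w_v/(1+x)$ is independent of $x$, by \eqref{eq:star}. This property passes along each edge $k\notin N$, by \eqref{eq:min}, because $k\not\to x$. So $w_v=(1+x)a_v$ for all $v\neq\rho$, with $a_v$ independent of $x$. Finally, $C_x=Fm_\rho$ has no constant term in $x_J$, so $w_0$ has the form $\lambda x+\mu$. This is \eqref{eq:tree}.
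\end{proof}

\section{Applications}\label{sec:app}

\subsection{The groups that occur}

\begin{cor}\label{cor:groups}
A finite reflection group of rank $d$ is the group $H$ of a $d$-dimensional model with finite $G$ if and only if its irreducible components are of types
\[
A_n,\quad B_n,\quad D_n,\quad E_6,\quad E_7,\quad I_2(5).
\]
For models with equal weights, the list is the same without $I_2(5)$, and all blocks are of minuscule type.
\end{cor}

\begin{proof}
Let $G$ be finite. Distinct commuting reflections have orthogonal normals. By Theorems~\ref{thm:jac} and \ref{thm:main}, $H$ is thus the orthogonal product of reflection groups $H_k\simeq G_{I_k}$ of rank $|I_k|$.

For a minuscule block, \eqref{eq:monomial} in logarithmic coordinates shows that $H_k$ is $W$ in its reflection representation. The systems $E_8$, $F_4$ and $G_2$ have no minuscule weight, and $B_n$ and $C_n$ have the same Weyl group. For a tree block, all transpositions act as reflections, since they are conjugate to a generator. The adjacent transpositions then give a generating system of type $A_{|I_k|}$. A pentagonal block gives $I_2(5)$.

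Conversely, each Weyl group in the list is obtained from one orbit of minuscule weights, with all weights equal to one. The group $I_2(5)$ is obtained from $L$. Products are obtained by adding inventories in disjoint sets of variables.

Finally, a tree or pentagonal block contains three steps whose weights are in the ratio $1:2q:q^2$. These cannot be equal.
\end{proof}

\subsection{How to build every model}\label{sec:construct}
Condition \ref{iii} can be read as a recursive construction. Let $G'$ be the finite group of a model in variables $x'$, with ratios $R_j$. A small step Laurent polynomial $x_jA+B+C/x_j$ in $x'$ is invariant under $\varphi_j$ if and only if $C=R_jA$. So the $G'$-invariant ones are given by a linear system.

Take an inventory of one of the three types in a set $I$ of new variables. Choose its coefficients $w_s$ among these invariants, with non-negative coefficients, so that each old variable occurs in some $w_s$. The old ratios $R_j$ are unchanged, and by Section~\ref{sec:suff} the new model has the finite group $G'\times G_I$.

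Every model with a finite group arises by iterating this step. Indeed, take $I=I_r$, and let $G'$ be the group of the model obtained by setting $x_I=\one$. The $R_j$ with $j\notin I$ do not involve $x_I$, so the identity $\chi\circ\varphi_j=\chi$ shows that each $w_s$ is $G'$-invariant.

\subsection{Examples in dimension three}

\begin{ex}
The tree with three vertices, rooted at its centre, gives
\[
\chi=\frac{(1+x)^2}{x}\,yz+(1+x)\Bigl(\frac1y+\frac1z\Bigr)+\lambda x .
\]
For every $\lambda\geq0$, the group is $\mathfrak S_4$. The diagram is a triangle, so $T$ is not a Weyl chamber. The generators $\varphi_i$ are not monomial maps.
\end{ex}

\begin{ex}
For $\chi=x/y+y/z+z/x$, each product of two distinct generators has order three. Yet $G$ is infinite by Lemma~\ref{lem:H0}, because the steps lie in a plane. So \ref{H0} cannot be removed from \ref{ii}.
\end{ex}

\begin{ex}
Let us count the models with equal weights, no zero step and a finite irreducible group, up to permutation of the coordinates.

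In type $A_3$, the generating triples of roots modulo $W$ are the $8$ oriented trees on four vertices. There are $7$ non-empty unions of minuscule orbits. The symmetry $-\Id$ fixes $2$ of the trees and $3$ of the unions, which leaves $(8\cdot7+2\cdot3)/2=31$ models.

In types $B_3$ and $C_3$ there is one minuscule orbit. A generating triple is given by a rooted path on three vertices and a choice of signs. There are $4$ classes when the root is an end and $3$ when it is the centre, which gives $2\cdot7=14$ models.

These numbers agree with the computer search of \cite[Table~1]{BKY}, which found $5+26$ models with group $\mathfrak S_4$ and $2+12$ models with group $\Z/2\Z\times\mathfrak S_4$.
\end{ex}

\part{Weyl chambers and the orbit sum}\label{part:2}

We now use the classification to decide when the orbit sum method of \cite{BMM,BBKM} applies directly. For three-dimensional models, this was examined by computer in \cite{Ya}. Throughout this part, $G$ is finite.

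\section{Extraction of the positive part}

Let $z_1,\ldots,z_d$ be monomials that generate the group of all monomials in $x_1,\ldots,x_d$. Each rational function then has a unique expansion in the field $\R((z_1))\cdots((z_d))$ of iterated Laurent series, and this expansion has a leading monomial. We call such a choice of $z_1,\ldots,z_d$ an \emph{expansion}. The operator $[x^{>0}]$ keeps the monomials in which every $x_i$ has a positive exponent. The method requires an expansion such that
\begin{equation}\label{eq:E}
[x^{>0}]\,(x^s\circ g)=0\qquad\text{for all $g\in G\setminus\{\Id\}$ and all $s\in\{1,2,\ldots\}^d$.}
\end{equation}
Let $\varepsilon(g)=\det\Jac_{\xo}g$, so that $\varepsilon(\varphi_i)=-1$.

\begin{thm}\label{thm:weyl}
Let $G$ be finite. There is an expansion satisfying \eqref{eq:E} if and only if $T$ is a Weyl chamber of $H$. In that case, for every starting point $P$,
\begin{equation}\label{eq:formula}
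\sum_{Q,n}e(P,Q;n)\,x^{Q+\one}t^n=[x^{>0}]\,\frac{\sum_{g\in G}\varepsilon(g)\,x^{P+\one}\circ g}{1-t\chi},
\end{equation}
and this series is D-finite in $x_1,\ldots,x_d,t$.
\end{thm}

The theorem says nothing about the nature of the series when $T$ is not a Weyl chamber. For $d\geq3$ we leave this question open; see \cite{BKY} for numerical data.

\subsection{Preliminary results}

\begin{lem}\label{lem:weylblocks}
Suppose that $T$ is a Weyl chamber. Then:
\begin{itemize}
\item no block is of pentagonal type;
\item in a minuscule block, the $\alpha_i$ are simple roots for some choice of positive roots;
\item in a tree block, the tree is a path rooted at one end, and the form \eqref{eq:tree} is reached by inverting either none or all of the variables of the block.
\end{itemize}
\end{lem}

\begin{proof}
Differentiating $\partial_i\chi=A_i(1-R_i/x_i^2)$ at $\xo$, we find that $\Delta_{ij}$ has the sign of $-\partial_jR_i(\xo)$ for $i\neq j$, and that
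\[
\Delta_{ij}^2=\frac{\partial_jR_i\,\partial_iR_j}{4x_ix_j}(\xo).
\]
Inverting $x_i$ changes the sign of $\Delta_{ij}$ for all $j\neq i$. In a Weyl chamber, $\Delta_{ij}=-\cos(\pi/m_{ij})\leq0$, where $m_{ij}$ is the order of $\varphi_i\varphi_j$.

For the inventory $L$, both coordinates of $\xo$ equal the golden ratio. This gives $|\Delta_{xy}|=\cos(2\pi/5)\neq\cos(\pi/5)$.

In a minuscule block, an inversion amounts to changing the sign of a root, so we may assume that no variable has been inverted. Then $\Delta_{ij}$ has the sign of $\langle\alpha_i,\alpha_j^\vee\rangle$. So the angles between the $\alpha_i$ are right or obtuse, and hence of the form $\pi-\pi/m$. As the $\sigma_i$ generate $W$, the cone $\{s:s_i>0\text{ for all }i\}$ is a chamber of $W$.

In a tree block, the generators are the transpositions given by the edges of the tree, extended by an edge from $0$ to $\rho$. Three edges at one vertex would create a triangle in the Coxeter graph, which is impossible. So the extended tree is a path starting at $0$. In the form \eqref{eq:tree}, the ratio $R_e$ of an edge is then increasing in the variables of the adjacent edges, including $x$. So $\Delta_{ij}<0$ for adjacent $i,j$. These signs are preserved only if none or all of the variables are inverted.
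\end{proof}

\subsection{Proof of Theorem~\ref{thm:weyl}}

\subsubsection*{A Weyl chamber gives \eqref{eq:E}}
Take for $z_1,\ldots,z_d$ the inverses of the variables, listed block by block from $I_1$ to $I_r$. The order inside a block is specified below when it matters.

Let $g=g_1\cdots g_r\neq\Id$, and let $k$ be the largest index with $g_k\neq\Id$. Put $I=I_k$, and let $K$ now be the field of rational functions in the variables of the earlier blocks. By \eqref{eq:product}, $x^s\circ g$ is the product of an element of $K$, a monomial in the later variables, and
\[
M=x_I^{s_I}\circ g_k\in K(x_I).
\]
It is therefore enough to show that the expansion of $M$ over $K$ has no monomial with all exponents positive. For a minuscule block, this follows from \eqref{eq:monomial} and Lemma~\ref{lem:weylblocks}, because $\sigma_{g_k}$ moves the open chamber off itself.

Now let $I$ be a tree block. Number the vertices of the path $\rho=1,2,\ldots,n$, and its edges $y_1,\ldots,y_{n-1}$. Then
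\[
m_1=y_1,\qquad m_v=y_v/y_{v-1}\quad(1<v<n),\qquad m_n=1/y_{n-1}.
\]
The ratios $a_v/a_1$ and $\lambda/a_1$ are coefficients of $1/R_x$, so they lie in $K$. Dividing $\chi$ by $a_1$, we may assume that all $a_v$ and $\lambda$ lie in $K$.

Up to a factor in $K$, a monomial in $x_I$ with positive exponents equals $x^{s_0}\prod_{v=1}^nY_v^{-b_v}$, where $s_0>0$ and $0=b_1<b_2<\cdots<b_n$. Let $\pi$ be the permutation of $\{0,\ldots,n\}$ given by $Y_v\circ g_k=Y_{\pi(v)}$, and let $j=\pi(0)$. By \eqref{eq:Y}, the image of our monomial under $g_k$ is, up to a factor in $K$,
\begin{equation}\label{eq:M}
M=\Bigl(\frac{Y_j}{D}\Bigr)^{s_0}\prod_{v\neq j}Y_v^{-b'_v},\qquad D=\lambda+\sum_{v\neq j}Y_v,
\end{equation}
where $v$ now runs over $\{0,\ldots,n\}$ and $b'_{\pi(v)}=b_v\geq0$. By Lemma~\ref{lem:weylblocks} there are two statements to prove:
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{A} if no variable is inverted, $M$ has no monomial with all exponents positive;
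\item\label{B} if all variables are inverted, $1/M$ has no monomial with all exponents negative.
\end{enumerate}

If $j=0$, then $M$ is a function of $x$ times $\prod_hy_h^{b'_{h+1}-b'_h}$. Since $\pi\neq\Id$, one of these exponents is negative. This gives both \ref{A} and \ref{B}.

Let $j\geq1$. For $j\geq2$, denote by $\ell$ the total degree in $y_1,\ldots,y_{j-1}$. Then $\ell(m_1)=1$, $\ell(m_j)=-1$, and $\ell(m_v)=0$ for all other $v$. Recall that
\[
Y_1=a_1y_1\Bigl(1+\frac1x\Bigr),\qquad Y_0=a_1y_1+x\Bigl(\lambda+\sum_{v=1}^na_vm_v\Bigr).
\]

For \ref{A}, put $1/x$ and then $1/y_1$ at the end of the list for this block. Thus the leading monomial maximises first the degree in $y_1$, and then the degree in $x$. The leading monomial of $Y_0$ and of $D$ is $xy_1$, and that of $Y_1$ is $y_1$. Grade the monomials by $\deg_x$ if $j=1$, and by $\ell$ if $j\geq2$.

In $D$ and in each $Y_v$ with $v\neq j$, the leading monomial has non-negative degree, and no other monomial has larger degree. By the geometric series, the expansions of $1/D$ and of these $1/Y_v$ contain only monomials of degree at most $0$. The same holds for $Y_j$, and therefore for $M$ by \eqref{eq:M}. A monomial with all exponents positive has positive degree, so \ref{A} holds.

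For \ref{B}, grade the monomials by $\deg_x$ if $j=1$, and by $\deg_x+\ell$ if $j\geq2$. Each $Y_v$ with $v\neq j$ is a Laurent polynomial whose monomials have non-negative degree. So is $D/Y_j$: for $j=1$ it equals $x/R_x=xA_x/(a_1y_1)$, and for $j\geq2$ the monomial $Y_j$ has degree $-1$. Hence all monomials of $1/M$ have non-negative degree, and \ref{B} holds.

\subsubsection*{Condition \eqref{eq:E} forces a Weyl chamber}
Suppose that $T$ is not a Weyl chamber. Then there are $i\neq j$ such that $\theta_{ij}\neq\pi/m$, where $m$ is the order of $\varphi_i\varphi_j$. The rotation of angle $2\theta_{ij}$ has order dividing $m$, so $\theta_{ij}=k\pi/m$ with $k\geq2$.

Let $g_0=\Id$, $g_1=\varphi_i$, $g_2=\varphi_j\circ\varphi_i$, and so on, composing on the left with $\varphi_i$ and $\varphi_j$ alternately. Then $g_{2m}=\Id$, and $g_l\neq\Id$ for $0<l<2m$. Put $f_l=x_i\circ g_l$ for even $l$, and $f_l=x_j\circ g_l$ for odd $l$. This sequence has period $2m$, and
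\[
\{f_l,f_{l+1}\}=\{x_i\circ g_l,\;x_j\circ g_l\}.
\]

Use the coordinates $u=\log x$, and let $\gamma_l(u)\in\R^2$ be the gradient of $\log f_l$ with respect to $(u_i,u_j)$. In these two coordinates, $\varphi_i$ and $\varphi_j$ have Jacobian determinant $-1$. Hence $\det(\gamma_l,\gamma_{l+1})=1$ everywhere. The sum of the $2m$ angles between consecutive vectors $\gamma_l$ is a multiple of $2\pi$. By continuity, it depends neither on $u$ nor on the scalar product used to measure the angles.

We compute this sum at $\xo$, with the scalar product dual to the Hessian of $\chi$ on the plane $(u_i,u_j)$. The angle between $\gamma_0$ and $\gamma_1$ is $\arccos(-\Delta_{ij})=\theta_{ij}$. By Theorem~\ref{thm:jac}, all the other angles are equal to it. So the sum is $2m\theta_{ij}=2k\pi$.

Now fix any expansion. Choose $\xi\in\R^d$ such that, in the numerator and in the denominator of each $f_l$, the exponent of the leading monomial is the unique one that maximises $\langle\cdot,\xi\rangle$. As $\tau\to+\infty$, the vector $\gamma_l(\tau\xi)$ tends to the pair $\bar\gamma_l$ of exponents of $x_i,x_j$ in the leading monomial of $f_l$. Consecutive determinants remain equal to $1$, so the $\bar\gamma_l$ also wind $k\geq2$ times around the origin.

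The cone spanned by $\bar\gamma_0,\bar\gamma_1$ is the positive quadrant. Hence, for some $0<l<2m$, the open cone spanned by $\bar\gamma_l,\bar\gamma_{l+1}$ meets the open positive quadrant. This provides positive integers $s_i,s_j$ such that $x_i$ and $x_j$ have positive exponents in the leading monomial of $(x_i^{s_i}x_j^{s_j})\circ g_l$. Since $g_l$ fixes the other variables, taking the other entries of $s$ large gives $[x^{>0}](x^s\circ g_l)\neq0$. So \eqref{eq:E} fails.

\subsubsection*{The formula and D-finiteness}
This last step is the classical argument of \cite{BMM,BBKM}. Let $F_n=\sum_Qe(P,Q;n)x^{Q+\one}$, and write $\mathcal AF=\sum_g\varepsilon(g)\,F\circ g$. Each monomial of $\chi F_n-F_{n+1}$ is independent of some $x_i$. It is then fixed by $\varphi_i$, and annihilated by $\mathcal A$. As $\chi$ is invariant, we get $\mathcal AF_n=\chi^n\mathcal Ax^{P+\one}$ by induction. By \eqref{eq:E} we have $[x^{>0}]\mathcal AF_n=F_n$, which proves \eqref{eq:formula}.

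After an invertible monomial change of the variables $x_1,\ldots,x_d,t$, the expansion of the fraction in \eqref{eq:formula} is a monomial times a rational power series. Taking the positive part amounts to a Hadamard product with the generating series of the lattice points of a rational polyhedron in $\R_+^{d+1}$. This series is rational. D-finiteness is preserved by Hadamard products \cite{Li} and by invertible monomial changes of variables, so the proof is complete.\qed

\appendix
\section{Root systems and chambers}\label{sec:appendix}
The following facts are standard; see \cite{Bo,Hu}.

Our root systems are reduced and crystallographic, and $\alpha^\vee=2\alpha/\langle\alpha,\alpha\rangle$. The Weyl group of an irreducible root system $\Phi$ acts irreducibly. A non-zero weight $s$ is \emph{minuscule} if $\langle s,\alpha^\vee\rangle\in\{-1,0,1\}$ for all $\alpha\in\Phi$. The number of orbits of minuscule weights is as follows:
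\[
\begin{array}{c|ccccccccc}
\Phi&A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
\text{orbits}&n&1&1&3&2&1&0&0&0
\end{array}
\]

Suppose that the reflections in the walls of a simplicial cone generate a finite group. The cone is a chamber of this group if and only if each of its dihedral angles has the form $\pi/m_{ij}$ with $m_{ij}$ an integer. In that case:
\begin{itemize}
\item $m_{ij}$ is the order of the product of the two corresponding reflections;
\item the Coxeter graph, formed by the pairs with $m_{ij}\geq3$, has no cycle;
\item every element other than the identity maps the open cone to a disjoint one.
\end{itemize}

\end{document}
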